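# Closed hypersurfaces of prescribed mean curvature in covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct closed, embedded hypersurfaces of prescribed mean curvature in non-compact coverings of closed manifolds, assuming only a lower bound on the Ricci curvature. They have the regularity of area minimisers. We show that a closed $(n+1)$-dimensional manifold with $\mathrm{Ric}\geqslant -n$ and infinite fundamental group is hyperbolic if and only if its universal cover contains no closed hypersurface of mean curvature $1$. In dimensions $3$ to $7$, with no curvature hypothesis, we obtain immersed solutions for almost every multiple of the prescribing function above the Cheeger threshold.

## 1 - Introduction.

**Background:** Let $M$ be a closed Riemannian manifold and let $h$ be a positive function over $M$. In [19], Smith proposed to find spheres of mean curvature $h$ by means of a Morse theory for the forced mean curvature flow. One motivation was that the degree theory of [16] yields no solution at all when $\chi(M)=0$. He proved the required compactness theorem for pinched, convex spheres when $M$ is hyperbolic and $h$ is large, with controlled first and second derivatives.

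Such spheres lift to the universal cover. Min-max theory has since produced closed solutions in $M$ itself for every positive $h$ (c.f. [2], [22], [23]), but these need not lift to closed hypersurfaces. There is a genuine obstruction: hyperbolic space contains no closed hypersurface of mean curvature $1$. We therefore ask for which data the covering contains a closed solution, and whether this obstruction is peculiar to hyperbolic geometry.

**The data:** Let $M:=M^{n+1}$ be closed and connected, with $n\geqslant 2$. Let $X\to M$ be a connected, non-compact, normal Riemannian covering with deck group $\Gamma$. Let $h\in C^\infty(M)$ be positive, and denote its lift also by $h$. The **mean curvature** of a hypersurface is the average of its principal curvatures, and we write $f:=nh$.

**A variational approach:** For a set $\Omega\subseteq X$ of finite volume and finite perimeter $P(\Omega)$, define
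$$F(\Omega):=P(\Omega)-\int_\Omega f.$$
We say that $\Omega$ is **$r$-minimising** in an open set $U$ whenever $F(\Omega)\leqslant F(\Omega')$ for all $\Omega'$ such that $\Omega\triangle\Omega'$ is compactly contained in the intersection of $U$ with an open ball of radius $r$.

By classical regularity theory (c.f. [13]), $\partial\Omega\cap U$ is then a smooth, embedded hypersurface of mean curvature $h$ away from a closed singular set of Hausdorff dimension at most $n-7$. The singular set is empty for $n\leqslant 6$. We call $\Omega$ a **bubble** whenever it is bounded, has positive volume, and is $r$-minimising in $X$ for some $r>0$.

**Existence:** We first prove:

**Theorem 1.1.** *Suppose that, for every unit vector $v$,*
$$\mathrm{Ric}(v,v)+nh^2>n\|\nabla h\|.\tag{A}$$
*Then $X$ contains a bubble.*

When $M$ is hyperbolic, (A) reads $\|\nabla h\|<h^2-1$. This covers all the functions considered in [19], involves no second derivative, and allows $h$ to approach $1$. When $M$ is a flat torus, we obtain a closed, embedded solution in $\mathbb R^{n+1}$ for every positive, periodic $h$ with $\|\nabla h\|<h^2$.

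**Rigidity:** When $\mathrm{Ric}\geqslant -n$, Theorem 1.1 applies to every constant $h>1$. The borderline value characterises hyperbolic manifolds:

**Theorem 1.2.** *Suppose that $\mathrm{Ric}\geqslant -n$, that $\pi_1(M)$ is infinite, and that $X$ is the universal cover. Then $M$ is hyperbolic if and only if $X$ contains no closed hypersurface of mean curvature $1$.*

*More precisely, if $M$ is not hyperbolic, then $X$ contains either a bubble with $h=1$, or a smooth, closed, immersed hypersurface all of whose principal curvatures equal $1$.*

**Arbitrary data:** Define the **Cheeger threshold** $\lambda_0$ to be the infimum of $P(\Omega)/\int_\Omega nh$ over bounded sets of positive volume. With no curvature hypothesis, we prove:

**Theorem 1.3.** *If $n\leqslant 6$, then, for almost every $\lambda>\lambda_0$, $X$ contains a smooth, closed, immersed hypersurface of mean curvature $\lambda h$.*

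Hyperbolic space shows that this threshold cannot be lowered.

**Earlier work:** For curves, Schneider [15] obtained Alexandrov embedded solutions on surfaces of higher genus with $K\geqslant-1$ and $h>1$, and Paternain [14] proved rigidity theorems for the horocycle flow. Theorem 1.3 is an analogue for hypersurfaces of Contreras' theorem [7] on contractible periodic orbits. Cheng and Zhou [5] found branched, immersed spheres of constant mean curvature in Riemannian $3$-spheres, for almost every value, and for every value satisfying (A). Bellettini and Workman [3] proved embeddedness in closed manifolds of positive Ricci curvature. In non-compact spaces, Goldman and Novaga [8] treated periodic Euclidean data up to an undetermined additive constant, and Mazurowski [12] treated asymptotically Euclidean data.

**The method:** We replace continuous sweepouts by finite chains of sets, each obtained from the previous one by an arbitrary change inside a small ball. At the bottleneck we find either a bubble, or a hypersurface which is locally minimising and stable outside three small balls. Only the regularity theory of minimisers is needed for this.

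The use of deformations with disjoint supports is due to Almgren and Pitts [11]. The principle that instability forces min-max hypersurfaces to minimise locally appears in [6]. Volume bounds come from a variant of the Heintze-Karcher inequality [9] and, for Theorem 1.3, from Struwe's monotonicity trick [20].

**A note on topology:** We do not control the topological type of the solutions. In particular, we do not prove the lower bound on the number of spheres which is anticipated in [19].

## 2 - The Distance to the Boundary.

Ledrappier and Wang [10] proved that, if $\mathrm{Ric}\geqslant -n$, then the volume entropy of the universal cover is at most $n$, with equality only when $M$ is hyperbolic. In the non-hyperbolic case of Theorem 1.2 there thus exists $\sigma>0$ such that, for all $x$ and $R$,
$$h=1,\qquad \mathrm{Ric}\geqslant-n,\qquad \mathrm{Vol}(B_R(x))\leqslant Ce^{(n-2\sigma)R}.\tag{B}$$

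In this section we assume either (A) or (B). In case (A), we choose $\epsilon_0>0$ such that $\mathrm{Ric}+f^2/n-\|\nabla f\|\geqslant\epsilon_0$. We denote by $\delta>0$ a small constant, which in case (A) satisfies $\delta\leqslant n\epsilon_0/(4\|f\|_\infty)$.

We call a set $\Omega$ of finite volume and perimeter a **supersolution** whenever, for some $r>0$, the functional $F+\delta\,\mathrm{Vol}$ cannot be decreased by *enlarging* $\Omega$ within a compact subset of an open ball of radius $r$.

Compare a supersolution with $\Omega\cup B_s(x)$ and apply the isoperimetric inequality. This gives the usual density estimate: if $\mathrm{Vol}(B_s(x)\setminus\Omega)>0$ for all $s$, then, for all $s$ below a threshold independent of $x$,
$$\mathrm{Vol}(B_s(x)\setminus\Omega)\geqslant s^{n+1}/C.\tag{1}$$
After modification on a null set, $\Omega$ is therefore open and (1) holds at every $x\notin\Omega$. We denote $u:=d(\cdot,X\setminus\Omega)$. Since $\Omega$ has finite volume, $u$ is bounded.

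**Lemma 2.1.** *If $\Omega$ is a supersolution, then $-\Delta u\geqslant m$ over $\Omega$ in the distributional sense, where $m:=f-\delta+\epsilon_0u/2$ in case (A), and $m:=n-\delta e^{2u}$ in case (B).*

**Proof:** We first recall a barrier argument (c.f. [4]). Suppose that a smooth domain $D$, defined near $p\in\partial\Omega$, lies in $\Omega$ and has $p$ on its boundary. We claim that the trace of its shape operator at $p$ is at least $f(p)-\delta$.

Suppose the contrary. After shrinking $D$, we may assume that $p$ is the only point of contact. The signed distance $\rho$ to $\partial D$ satisfies $\Delta\rho<f-\delta$ near $p$. For small $t>0$, the part $E$ of $\{\rho<t\}\setminus\Omega$ near $p$ has small diameter and positive volume. By the divergence theorem,
$$P(\Omega\cup E)-P(\Omega)\leqslant\int_E\Delta\rho<\int_E(f-\delta),$$
which is absurd. The claim follows.

Since $u$ is locally semi-concave in $\Omega$, it suffices to prove the inequality at every point $x$ where $u$ is twice differentiable. Choose a smooth function $\varphi$ and $c>0$ such that $\varphi(x)=u(x)$ and $\varphi\leqslant u-c\,d(x,\cdot)^2$ near $x$, with $\Delta\varphi(x)$ as close to $\Delta u(x)$ as we wish. Let $\gamma:[0,u(x)]\to X$ be a minimising geodesic from a nearest point $p\notin\Omega$ to $x$.

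The level set $S$ of $\varphi$ through $x$ is orthogonal to $\gamma$, and $d(p,\cdot)\geqslant u(x)+c\,d(x,\cdot)^2$ along $S$. It follows that $S$ has no focal point on $\gamma$, including $p$. Its parallel hypersurface through $p$ is thus smooth and locally bounds a domain contained in $\Omega$.

Let $\eta(t)$ be the trace of the shape operator of the parallel hypersurface through $\gamma(t)$, with respect to the normal $-\dot\gamma$. The claim and the Riccati equation yield
$$\eta(0)\geqslant f(p)-\delta,\qquad \dot\eta\geqslant\eta^2/n+\mathrm{Ric}(\dot\gamma,\dot\gamma).$$
Since $\varphi(\gamma(t))\leqslant t$, with first order contact at $x$, we also have $-\Delta\varphi(x)\geqslant\eta(u(x))$.

Now denote $w:=\eta-f\circ\gamma$. In case (A),
$$\dot w\geqslant (w^2+2fw)/n+\epsilon_0,$$
which is at least $\epsilon_0/2$ whenever $w\geqslant-\delta$. In case (B), $\dot w\geqslant 2w$. The result follows upon integrating. $\square$

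**Lemma 2.2.** *If $\Omega$ is a supersolution and $g$ is a Lipschitz function taking values in $[0,1]$ over the range of $u$, then*
$$P(\Omega)\geqslant\int_\Omega \big(m\,g(u)-g'(u)\big).$$

**Proof:** Let $\chi_t$ be the heat flow of the indicator function of $\Omega$. It tends to zero at infinity and, since the Ricci curvature is bounded below, $\int\|\nabla\chi_t\|\leqslant e^{Ct}P(\Omega)$. By (1) and the near-diagonal lower bound for the heat kernel, there exists $\theta>0$ such that $\chi_t\leqslant1-2\theta$ outside $\Omega$ for all small $t$.

The function $\psi_t:=(\chi_t-1+\theta)_+/\theta$ thus has compact support in $\Omega$, and it converges in $L^1$ to the indicator function as $t\to0$. Lower semicontinuity of the total variation, applied to $\min(\chi_t,1-\theta)$, gives
$$\limsup_{t\to0}\int\|\nabla\psi_t\|\leqslant P(\Omega).$$
Testing Lemma 2.1 against $\psi_tg(u)$ and using $\|\nabla u\|=1$, we obtain
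$$\int\|\nabla\psi_t\|\geqslant\int\psi_t\big(m\,g(u)-g'(u)\big).$$
The result follows upon letting $t$ tend to $0$. $\square$

**Proposition 2.3.** *There exists $\delta>0$, which only depends on $X$ and $h$, such that every supersolution satisfies $F(\Omega)\geqslant\delta\,\mathrm{Vol}(\Omega)$.*

**Proof:** By Lemma 2.2, it suffices to find $g$ such that $mg-g'\geqslant f+\delta$.

**Case (A):** Define $\alpha:=\min(1/2,\epsilon_0/(8\|f\|_\infty))$ and $g(u):=1-\alpha\min(u,1)$. Then
$$mg\geqslant f-\delta+\epsilon_0\min(u,1)/8,$$
and $-g'=\alpha$ for $u<1$. It is thus enough that $2\delta\leqslant\min(\alpha,\epsilon_0/8)$.

**Case (B):** Choose $T$ such that, for all $x$,
$$\mathrm{Vol}(B_{T+4}(x))<e^{(n-\sigma)T}\,\mathrm{Vol}(B_1(x)).$$
Define $\alpha:=e^{-n(T+1)}$, and choose $\delta$ such that $\delta e^{2(T+2)}\leqslant\min(\sigma,n\alpha/2)$.

We claim that $u<T+1$. Otherwise, there exists $x$ with $u(x)=T+1$. Let $\zeta$ be a non-increasing Lipschitz function equal to $1$ over $]-\infty,T+3]$ and to $0$ over $[T+4,\infty[$. The function $\psi:=\zeta(u+d(x,\cdot))$ satisfies $\langle\nabla\psi,\nabla u\rangle\leqslant0$. Define
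$$a(t):=\int_{\{u=t\}}\psi.$$
Testing Lemma 2.1 against $\psi\beta(u)$, for non-negative $\beta\in C_0^\infty(]0,T+2[)$, shows that $e^{(n-\sigma)t}a(t)$ is essentially non-increasing over $]0,T+2[$. By the coarea formula,
$$\mathrm{Vol}(B_{T+4}(x))\geqslant\int_0^2a\geqslant e^{(n-\sigma)T}\int_T^{T+2}a\geqslant e^{(n-\sigma)T}\,\mathrm{Vol}(B_1(x)).$$
This contradicts the choice of $T$, and the claim follows.

The function $g(u):=1-\alpha(e^{nu}-1)$ therefore takes values in $[0,1]$. It satisfies $ng-g'=n+n\alpha$, and since $m\geqslant n-n\alpha/2$, we obtain $mg-g'\geqslant n+\delta$. This completes the proof. $\square$

**Lemma 2.4.** *There exists a bounded set $D$ such that $F(D)<0$.*

**Proof:** In case (B), if $F(B_R(x))\geqslant0$ for almost all $R$, then $\mathrm{Vol}(B_R(x))$ grows at least as fast as $e^{nR}$, which is absurd.

In case (A), along each minimising geodesic leaving $x$, the function $w:=\Delta d(x,\cdot)-f$ satisfies
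$$\dot w\leqslant-(w^2+2fw)/n-\epsilon_0.$$
The right hand side is at most $-w^2/n-\epsilon_0/2$ whenever $w\geqslant-\delta$, so $w\leqslant-\delta$ beyond a fixed radius. Integration in polar coordinates gives $F(B_R(x))\leqslant C-\delta\,\mathrm{Vol}(B_R(x))$ for almost all large $R$. Since $X$ has infinite volume, the result follows. $\square$

## 3 - Chains of Local Moves.

Let $r>0$ be small. Unless otherwise stated, constants are henceforth independent of $r$.

A **move** replaces a bounded set of finite perimeter by another which agrees with it outside a closed ball of radius $r$. A **chain** is a finite sequence of sets related by moves. Its **support** is the union of the corresponding balls, and its **height** is the maximum of $F$ over its members.

By the isoperimetric inequality for small volumes, there exist $v_0,w_0>0$ such that $F\geqslant0$ for volumes at most $2v_0$, and $F\geqslant w_0$ for volumes in $[v_0,2v_0]$. We take $r$ so small that a move changes the volume by less than $v_0$. Every chain from $\emptyset$ to a set of volume at least $2v_0$ then has height at least $w_0$.

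**Lemma 3.1.** *Let $D$ be a bounded set with $F(D)<0$. There exists $w_1$ such that, for all $r$, chains of height at most $w_1$ join $\emptyset$ to $D$, and also to sets of arbitrarily large volume.*

**Proof:** Cover $D$ by finitely many coordinate cubes, and subdivide each into equal cubes of diameter less than $r$. Add the intersections of $D$ with the small cubes in lexicographic order, treating one large cube after another. An initial segment for this order is a union of at most $n+1$ boxes, so the perimeters remain bounded independently of $r$.

Now repeat this construction in disjoint translates of $D$. Each completed copy contributes negatively to $F$, and the result follows. $\square$

We say that $W\in[w_0,w_1]$ is a **pass** at scale $r$, with volume bound $V$, whenever for all $\epsilon>0$ there exists a chain from $\emptyset$ to a set with $F<0$ such that:

(i) its height is at most $W+\epsilon$;

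(ii) its ends are not joined by any chain of height less than $W$; and

(iii) each of its members with $F\geqslant W$ has volume at most $V$.

**Proposition 3.2.** *Under (A) or (B), there exists a pass at every small scale, with volume bound independent of the scale.*

**Proof:** Let $\delta$ be as in Proposition 2.3 and define $V_1:=\max(2v_0,(w_1+2)/\delta)$. Let $W$ be the infimum of the heights of chains from $\emptyset$ to sets of volume at least $V_1$. By Lemmas 2.4 and 3.1, $W\in[w_0,w_1]$. Given $\epsilon\in]0,1[$, take such a chain of height at most $W+\epsilon$, and stop it at its first member $\Omega_0$ of volume at least $V_1$.

We extend this chain inductively. Among the moves which enlarge $\Omega_j$, choose one which lowers $F+\delta\,\mathrm{Vol}$ by at least half of the supremum of the possible decreases, and denote the result by $\Omega_{j+1}$. Then $F(\Omega_j)$ is non-increasing and, as long as it is non-negative,
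$$\mathrm{Vol}(\Omega_j)\leqslant V_1+v_0+(w_1+1)/\delta.$$
It thus suffices to show that $F(\Omega_j)<0$ for some $j$, since we may then stop at the first such index.

Suppose the contrary. Then the available decreases tend to $0$, and $(\Omega_j)$ increases to a set $\Omega$ of finite volume with
$$F(\Omega)\leqslant w_1+1<\delta\,\mathrm{Vol}(\Omega).$$
Let $\Omega'\supseteq\Omega$ agree with $\Omega$ outside a compact subset of $B_r(x)$. For a suitable $s<r$, the traces of $\Omega_j$ on $\partial B_s(x)$ converge in $L^1$ to that of $\Omega'$. Replacing $\Omega_j$ by $\Omega'$ inside $B_s(x)$ is an enlarging move. By lower semicontinuity of the perimeter, the value of $F+\delta\,\mathrm{Vol}$ at $\Omega'$ is no less than its value at $\Omega$. Thus $\Omega$ is a supersolution, contradicting Proposition 2.3. $\square$

**Proposition 3.3.** *For arbitrary $M$ and $h>0$, and for almost all $\lambda>\lambda_0$, the functional $F_\lambda$ associated to $\lambda h$ has passes along a sequence of scales tending to $0$, with a common volume bound.*

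**Proof:** Choose $\lambda_0<\lambda_1<\lambda_2$ and a bounded set $D$ with $F_{\lambda_1}(D)<0$. For $\lambda\in[\lambda_1,\lambda_2]$, let $W_r(\lambda)$ be the infimum of the $F_\lambda$-heights of chains from $\emptyset$ to $D$. These functions are non-increasing and uniformly bounded. By Fatou's Lemma, for almost all $\lambda$ there exist $L$ and a sequence of scales tending to $0$ along which $W_r'(\lambda)$ exists and $|W_r'(\lambda)|\leqslant L$.

At any such scale, and for $\lambda'<\lambda$ close to $\lambda$, there is a chain from $\emptyset$ to $D$ whose $F_{\lambda'}$-height is at most $W_r(\lambda)+(L+2)(\lambda-\lambda')$. Its $F_\lambda$-height is no greater. Each member $\Omega$ with $F_\lambda(\Omega)\geqslant W_r(\lambda)$ satisfies
$$(\lambda-\lambda')\int_\Omega nh=F_{\lambda'}(\Omega)-F_\lambda(\Omega)\leqslant(L+2)(\lambda-\lambda').$$
This bounds its volume, and the result follows. $\square$

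We will repeatedly use the following consequence of the locality of $F$.

**Lemma 3.4, detours.** *Consider a chain from $E$ to $E'$, with support $K$ and height at most $W+\epsilon$, such that $F(E),F(E')\leqslant W-\theta$. Suppose that a second chain starts at one of its members and has support disjoint from $K$. Suppose also that, along the second chain, $F$ always exceeds its initial value by less than $\theta$, and finishes more than $\epsilon$ below it. Then $E$ and $E'$ are joined by a chain of height less than $W$.*

**Proof:** The members of the first chain agree outside $K$. The moves of the second chain may thus be applied to any of them, with the same effect on $F$. Starting at $E$, perform the second chain, then the first, and then undo the second. $\square$

## 4 - The Bottleneck.

No curvature hypothesis is made in this section. We use two standard properties of almost minimal boundaries (c.f. [13]).

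**Density:** If $\Omega$ is $r$-minimising in $U$, $x\in\partial\Omega$, $s\leqslant r$ and $B_s(x)\subseteq U$, then $P(\Omega;B_s(x))\leqslant Cs^n$ and $\mathrm{Vol}(\Omega\cap B_s(x))\geqslant s^{n+1}/C$. In particular, a set of finite volume which is $r$-minimising outside a compact set is bounded.

**Compactness:** A sequence of sets of bounded perimeter subconverges in $L^1_{\mathrm{loc}}$. Suppose that the decrease of $F$ obtainable by a single move within any given compact subset of $U$ tends to $0$. Then the limit is $r$-minimising in $U$, and the perimeter measures converge weakly in $U$. By Reshetnyak's Theorem, the boundaries then converge in $U$ as varifolds.

For an open set $U$, define the **gain** $G(\Omega,U)$ to be the supremum of the total decrease of $F$ obtainable by moves in finitely many disjoint, closed balls of radius $r$, each of which meets $U$.

Choose $N$ with the following two properties. A closed ball of radius $r$ meets at most $N$ members of any disjoint family of such balls. The closed balls of radius $r$ about any $r/2$-separated set split into $N$ disjoint families.

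**Lemma 4.1.** *Fix $r$ and suppose that there is no $r$-minimising bubble. Let $(\Omega_k)$ be bounded sets of uniformly bounded volume and perimeter. Let $d_k$ be the distance to a set of at most three points, with $d_k=\infty$ if this set is empty. If $G(\Omega_k,\{d_k>3r\})\to0$, then, for every sequence $R_k\to\infty$,*
$$P(\Omega_k;\{d_k\geqslant R_k\})\to0.$$

**Proof:** Let $y_k$ be any point with $d_k(y_k)\geqslant R_k$, and use $\Gamma$ to bring it into a fixed compact set. Every limit of the translated sets is $r$-minimising in $X$ and has finite volume, and is therefore null by hypothesis. Hence $\mathrm{Vol}(\Omega_k\cap B_r(y))\to0$ uniformly over $y\in\{d_k\geqslant R_k\}$. By the relative isoperimetric inequality, uniformly over these points,
$$\mathrm{Vol}(\Omega_k\cap B_r(y))\leqslant o(1)P(\Omega_k;B_r(y)).$$

By the coarea formula, there exists $s\in]r/2,r[$ such that deleting $B_s(y)$ from $\Omega_k$ lowers $F$ by at least
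$$P(\Omega_k;B_{r/2}(y))-(2/r+\|f\|_\infty)\mathrm{Vol}(\Omega_k\cap B_r(y)).$$
Summing over a maximal $r/2$-separated subset of $\{d_k\geqslant R_k\}$ gives
$$P(\Omega_k;\{d_k\geqslant R_k\})\leqslant N\,G(\Omega_k,\{d_k>3r\})+o(1)P(\Omega_k),$$
and the result follows. $\square$

We say that an $r$-minimising set is **stable** in $U$ whenever, for every smooth $\varphi$ compactly supported in the regular part of $\partial\Omega\cap U$,
$$\int\big(\|A\|^2+\mathrm{Ric}(\nu,\nu)+\langle\nabla f,\nu\rangle\big)\varphi^2\leqslant\int\|\nabla\varphi\|^2.\tag{2}$$
Here $\nu$ is the outward unit normal and $A$ is the shape operator. This says that the second variation of $F$ is non-negative.

**Proposition 4.2.** *Let $r$ be small, and suppose that there is a pass at scale $r$ with volume bound $V$, but no $r$-minimising bubble. Then there exist a bounded set $\Omega$ and a set of at most three points, with distance function $d$, such that $\Omega$ is $r$-minimising and stable in $\{d>3r\}$, and*
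$$P(\Omega;\{d\geqslant5r\})\geqslant w_0/16,\qquad P(\Omega)\leqslant w_1+1+\|f\|_\infty(V+v_0).$$

**Proof:** We prove this in four steps.

**Step 1:** We locate the bottleneck. By Lemma 4.1, applied with no points, there exists $\theta\in]0,\min(1,w_0/2)[$, depending on $r$, such that $G(\Omega,X)>20N\theta$ whenever
$$\mathrm{Vol}(\Omega)\leqslant V+v_0,\qquad w_0/2\leqslant F(\Omega)\leqslant w_1+1.$$

Choose $\epsilon<\theta$ and a chain as in the definition of a pass. To each member $\Omega$ we associate an integer $\ell(\Omega)$ and a set $E$.

- If $\mathrm{Vol}(\Omega)\leqslant V+v_0$ and $F(\Omega)>W-\theta$, let $\ell(\Omega)$ be the least number of moves in disjoint balls which together lower $F$ by at least $2\theta$. Let $E$ be the result of such moves. By minimality, each of them lowers $F$.
- Otherwise, let $\ell(\Omega):=0$ and $E:=\Omega$.

The two ends of the chain are left unchanged. By (ii), there thus exist consecutive members $\Omega$ and $\Omega'$ whose associated sets $E$ and $E'$ are not joined by any chain of height less than $W$. We name them so that $\ell:=\ell(\Omega)\geqslant\ell(\Omega')$.

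The chain from $E$ through $\Omega$ and $\Omega'$ to $E'$ has height $\max(F(\Omega),F(\Omega'))$, which must therefore lie in $[W,W+\epsilon]$. By (iii), both $\Omega$ and $\Omega'$ have volume at most $V+v_0$, and so $F(E),F(E')\leqslant W-\theta$. The support $K$ of this chain consists of at most $2\ell+1$ balls. By the choice of $E$ and $E'$, it admits no detour in the sense of Lemma 3.4.

**Step 2:** We claim that $\ell\leqslant1$. Suppose that $\ell\geqslant2$. By minimality, any $\ell$ moves in disjoint balls lower $F(\Omega)$ by less than $4\theta$. Take a disjoint family of moves, each lowering $F(\Omega)$, with total decrease greater than $20N\theta$. At most $3N\ell$ of its balls meet $K$, and they account for at most $12N\theta$ of this total. The remaining moves form a detour, which is absurd.

Thus $K$ consists of at most three balls. Let $d$ be the distance to their centres. A closed ball of radius $r$ which meets $\{d>3r\}$ is disjoint from $K$. Since there is no detour,
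$$G(\Omega,\{d>3r\})\leqslant\epsilon.\tag{3}$$

**Step 3:** We claim that
$$P(\Omega;\{d>6r\})\geqslant w_0/4.\tag{4}$$
Suppose the contrary. Cover $\{d\leqslant6r\}$ by a bounded number of open balls of radius $r$. Deleting one such ball $B$ from a set $Q$ increases $F$ by at most $C_0r^n-P(Q;B)$.

Delete these balls from $E$ one at a time, always choosing a remaining ball in which the current set has greatest perimeter. As long as this perimeter is at least $C_0r^n$, $F$ does not increase. Once it is less than $C_0r^n$, the total perimeter is at most $w_0/4+Cr^n$, and a bound of this form persists until the end. For small $r$, the resulting chain therefore has height less than $W$.

The same procedure applied to $E'$ ends at the same set. This is absurd, and (4) follows.

**Step 4:** We pass to the limit. Take $\epsilon=1/k$, and denote the sets obtained above by $\Omega_k$. By (3), (4) and Lemma 4.1, after extraction of a subsequence, at least $w_0/16$ of the perimeter in (4) lies within a bounded distance of one of the three centres. Use $\Gamma$ to bring this centre into a fixed compact set. We may suppose that each centre converges or leaves every compact set, and that $(\Omega_k)$ converges to a set $\Omega$.

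Let $d$ now be the distance to the limiting centres. By the compactness and density properties, $\Omega$ is bounded, is $r$-minimising in $U:=\{d>3r\}$, and satisfies the stated perimeter bounds.

Suppose that $\Omega$ is not stable in $U$. Then there is a smooth vector field, compactly supported in $U$, whose flow $\Phi_t$ satisfies $F(\Phi_t\Omega)<F(\Omega)$ for $0<t\leqslant t_0$. By varifold convergence,
$$F(\Phi_t\Omega_k)-F(\Omega_k)\longrightarrow F(\Phi_t\Omega)-F(\Omega)$$
uniformly over $[0,t_0]$.

It remains to convert this flow into moves. Let $\zeta_1,\dots,\zeta_J$ be a partition of unity over the support of the field, subordinate to balls of radius $r/2$ centred on this support. For small $\tau$, the maps
$$\Psi_j(x):=\Phi_{\tau(\zeta_1+\dots+\zeta_j)(x)}(x)$$
are diffeomorphisms, with $\Psi_0=\mathrm{Id}$ and $\Psi_J=\Phi_\tau$. The images of any set under $\Psi_{j-1}$ and $\Psi_j$ differ by a move. Moreover, $\Psi_j\to\mathrm{Id}$ in the $C^1$ sense as $\tau\to0$, so their effect on $F$ tends to $0$ uniformly over sets of bounded volume and perimeter.

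Choose $\tau$ small and dividing $t_0$, and iterate these moves. For large $k$ we obtain a detour starting at $\Omega_k$, which is absurd. This completes the proof. $\square$

## 5 - Stable Hypersurfaces.

We now study the sets given by Proposition 4.2 as $r$ tends to $0$, the volume bound being fixed. We denote $\Sigma:=\partial\Omega\cap\{d\geqslant5r\}$, and we fix $s_0>0$ smaller than the injectivity radius of $X$.

**Lemma 5.1.**

*(i) $\mathrm{Area}(\Sigma\cap B_s(x))\leqslant Cs^n$ for all $x$ and all $s\leqslant s_0$.*

*(ii) $\mathrm{Area}(\Sigma\cap B_s(x))\geqslant s^n/C$ whenever $x\in\Sigma$, $s\leqslant s_0$ and $B_s(x)\subseteq\{d>5r\}$.*

*(iii) $\Sigma$ contains a point $y$ with $d(y)\geqslant1/C$.*

*(iv) There is a Lipschitz function $\varphi$, with values in $[0,1]$, equal to $0$ where $d\leqslant5r$ and to $1$ where $d\geqslant\sqrt r$, which satisfies (2) and*
$$\int_\Sigma\|\nabla\varphi\|^2\leqslant C/|\log r|.$$

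**Proof:** Multiply the varifold $\partial\Omega$ by a cut-off function equal to $0$ where $d\leqslant4r$ and to $1$ where $d\geqslant5r$. Let $\mu$ be the mass measure of the result. Its first variation is bounded by $\|f\|_\infty\mu$ plus a measure whose total mass is, by the density estimate, at most $Cr^{n-1}$. The monotonicity formula gives
$$\frac{d}{ds}\big(e^{Cs}s^{-n}\mu(B_s(x))\big)\geqslant-Cr^{n-1}s^{-n}.$$
Since $n\geqslant2$, the integral of the right hand side over $[r,s_0]$ is bounded. This proves (i) for $s\geqslant r$, and the density estimate covers $s<r$.

Assertion (ii) is the usual monotonicity formula. Assertion (iii) follows from (i), since $\mathrm{Area}(\Sigma)\geqslant w_0/16$.

For (iv), take $\varphi$ affine in $\log d$ between $5r$ and $\sqrt r$, and sum (i) over dyadic annuli. The singular set has zero $(n-2)$-dimensional Hausdorff measure, and thus zero capacity by (i), so $\varphi$ is admissible in (2). $\square$

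**Proof of Theorem 1.1:** Suppose that there is no bubble. By Propositions 3.2 and 4.2, the hypersurface $\Sigma$ exists for all small $r$. Since $\|A\|^2\geqslant f^2/n$, the potential in (2) is at least $\epsilon_0$. By Lemma 5.1,
$$\epsilon_0\big(w_0/16-Cr^{n/2}\big)\leqslant C/|\log r|.$$
This is absurd for small $r$, and the result follows. $\square$

**Proof of Theorem 1.2:** Suppose first that $X=\mathbb H^{n+1}$. A closed hypersurface touches its circumscribed sphere at a point where its mean curvature exceeds $1$ in absolute value. For a bubble this point is regular, because its tangent cones lie in a half-space. There is thus no closed hypersurface of mean curvature $1$.

Suppose now that $M$ is not hyperbolic, so that (B) holds, and that there is no bubble. We construct the umbilic hypersurface in three steps.

**Step 1:** By Propositions 3.2 and 4.2, $\Sigma$ exists for all small $r$. Since $\mathrm{Tr}(A)=n$ and $\mathrm{Ric}\geqslant-n$, the potential in (2) is at least $\|A-\mathrm{Id}\|^2$. Consequently, as $r\to0$,
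$$\int_\Sigma\varphi^2\|A-\mathrm{Id}\|^2+\int_\Sigma\|\nabla\varphi\|^2\longrightarrow0.\tag{5}$$

Let $\pi:SX\to X$ be the unit tangent bundle, and let $\mu_r$ be the push-forward of $\varphi^2\,d\mathrm{Area}$ under $\nu$. Use $\Gamma$ to bring the point $y$ of Lemma 5.1 into a fixed compact set. Along a subsequence, $\mu_r$ converges weakly to a finite measure $\mu$ over $SX$, which is non-zero by Lemma 5.1(ii).

By the same estimate, the lower $n$-density of $\pi_*\mu$ is at least $1/C$ at all but at most three points of its support. Hence
$$\mathcal H^n\big(\pi(\mathrm{Supp}\,\mu)\big)<\infty.\tag{6}$$

**Step 2:** Using the horizontal and vertical splitting of $TSX$, define the distribution
$$\mathcal D_{(x,v)}:=\{(e,e)\ |\ e\perp v\}.$$
Let $Z=(e,e)$ be a smooth, compactly supported section of $\mathcal D$. Then $x\mapsto e(x,\nu(x))$ is tangent to $\Sigma$, and the derivative of $x\mapsto(x,\nu(x))$ along it is $(e,Ae)$. There is thus a smooth function $q$ over $SX$, depending only on $Z$, such that for all $\psi\in C_0^\infty(SX)$,
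$$\mathrm{div}_\Sigma(\varphi^2\psi e)=\varphi^2(Z\psi+q\psi)+O\big(\varphi^2\|A-\mathrm{Id}\|+\|\nabla\varphi\|\big).$$
The left hand side has zero integral, since the singular set has zero capacity. By (5) and the area bound,
$$\int(Z\psi+q\psi)\,d\mu=0.$$

If $\Phi_t$ is the flow of $Z$, it follows that the $\mu$-integral of
$$(\psi\circ\Phi_t)\exp\Big(\int_0^tq\circ\Phi_s\,ds\Big)$$
is independent of $t$. The support of $\mu$ is therefore invariant under all such flows.

**Step 3:** Let $\mathcal O\subseteq\mathrm{Supp}\,\mu$ be an orbit of the group generated by these flows. By Sussmann's Orbit Theorem [21], $\mathcal O$ is a connected, smoothly immersed submanifold whose tangent spaces contain $\mathcal D$.

By (6), $\pi|_{\mathcal O}$ nowhere has rank $n+1$, so the image of its derivative at $(x,v)$ is exactly $v^\perp$. The contact form $\langle v,d\pi\rangle$ thus vanishes along $\mathcal O$, and so $\dim\mathcal O\leqslant n$. It follows that $T\mathcal O=\mathcal D$. In other words, $\pi|_{\mathcal O}$ is an immersed hypersurface with unit normal $v$ and shape operator $\mathrm{Id}$.

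Two distinct sheets through the same point are either transverse or have opposite normals. In the latter case their intersection is isolated, by strict convexity. The immersion is therefore injective away from a null set, and $\mathcal O$ has finite area by (6).

Finally, $\mathcal D$ is invariant under the cocompact group $\Gamma$. Flowing along local frames of $\mathcal D$ thus gives charts of $\mathcal O$ of uniform size and distortion about all of its points. It follows that $\mathcal O$ is complete and that its unit balls have area bounded below. Since it has finite area, it is compact. This completes the proof. $\square$

**Proof of Theorem 1.3:** Take $\lambda$ as in Proposition 3.3 and replace $h$ by $\lambda h$. If there is a bubble, then its boundary is smooth, and we are done. Otherwise, Proposition 4.2 gives smooth, embedded, stable hypersurfaces $\Sigma$ along a sequence of scales tending to $0$.

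By Schoen and Simon [17], for $n\leqslant6$, every complete, embedded, two-sided, stable minimal hypersurface in $\mathbb R^{n+1}$ with Euclidean area growth is flat. Together with Lemma 5.1(i), the usual blow-up argument (c.f. [22], [23]) gives
$$\|A\|\leqslant C/\min(d,1)$$
wherever $d\geqslant10r$.

Bring the point $y$ into a fixed compact set. Away from at most three points, the hypersurfaces subconverge smoothly to a non-empty, properly immersed hypersurface $\Sigma_0$ of mean curvature $h$. It is stable and its sheets do not cross. It has finite area, and is therefore bounded by Lemma 5.1(ii).

Let $x$ be one of the exceptional points. By the area and curvature bounds, rescalings of $\Sigma_0$ about $x$ subconverge, smoothly away from the origin, to stable minimal cones. These cones are embedded, because the sheets do not cross. By Simons' theorem [18] that such cones are flat for $n\leqslant6$, they are hyperplanes.

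Over every small dyadic annulus about $x$, $\Sigma_0$ thus consists of a fixed number of ordered graphs of small slope. These assemble into finitely many punctured discs, each with bounded mean curvature and density $1$ at $x$. By Allard's regularity theorem [1] and elliptic regularity, each disc extends smoothly across $x$. This completes the proof. $\square$

## 6 - Bibliography.

[1] Allard W. K., On the first variation of a varifold, *Ann. of Math.* **95** (1972), 417–491

[2] Bellettini C., Wickramasekera N., The inhomogeneous Allen-Cahn equation and the existence of prescribed-mean-curvature hypersurfaces, arXiv:2010.05847

[3] Bellettini C., Workman M., Embeddedness of min-max CMC hypersurfaces in manifolds with positive Ricci curvature, *Nonlinear Differential Equations Appl.* **31** (2024)

[4] Caffarelli L. A., Córdoba A., An elementary regularity theory of minimal surfaces, *Differential Integral Equations* **6** (1993), 1–13

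[5] Cheng D. R., Zhou X., Existence of constant mean curvature 2-spheres in Riemannian 3-spheres, *Comm. Pure Appl. Math.* **76** (2023), 3374–3436

[6] Chodosh O., Liokumovich Y., Spolaor L., Singular behavior and generic regularity of min-max minimal hypersurfaces, *Ars Inven. Anal.* (2022)

[7] Contreras G., The Palais-Smale condition on contact type energy levels for convex Lagrangian systems, *Calc. Var. Partial Differential Equations* **27** (2006), 321–395

[8] Goldman M., Novaga M., Volume-constrained minimizers for the prescribed curvature problem in periodic media, *Calc. Var. Partial Differential Equations* **44** (2012), 297–318

[9] Heintze E., Karcher H., A general comparison theorem with applications to volume estimates for submanifolds, *Ann. Sci. École Norm. Sup.* **11** (1978), 451–470

[10] Ledrappier F., Wang X., An integral formula for the volume entropy with applications to rigidity, *J. Differential Geom.* **85** (2010), 461–477

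[11] Pitts J. T., *Existence and regularity of minimal surfaces on Riemannian manifolds*, Mathematical Notes, **27**, Princeton University Press, (1981)

[12] Mazurowski L., Prescribed mean curvature min-max theory in some non-compact manifolds, arXiv:2204.07493

[13] Maggi F., *Sets of finite perimeter and geometric variational problems*, Cambridge University Press, (2012)

[14] Paternain G. P., Magnetic rigidity of horocycle flows, *Pacific J. Math.* **225** (2006), 301–323

[15] Schneider M., Closed magnetic geodesics on closed hyperbolic Riemann surfaces, arXiv:1009.1723

[16] Rosenberg H., Smith G., Degree theory of immersed hypersurfaces, arXiv:1010.1879

[17] Schoen R., Simon L., Regularity of stable minimal hypersurfaces, *Comm. Pure Appl. Math.* **34** (1981), 741–797

[18] Simons J., Minimal varieties in Riemannian manifolds, *Ann. of Math.* **88** (1968), 62–105

[19] Smith G., Eternal forced mean curvature flows I - A compactness result, arXiv preprint, (2012)

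[20] Struwe M., The existence of surfaces of constant mean curvature with free boundaries, *Acta Math.* **160** (1988), 19–64

[21] Sussmann H. J., Orbits of families of vector fields and integrability of distributions, *Trans. Amer. Math. Soc.* **180** (1973), 171–188

[22] Zhou X., Zhu J. J., Min-max theory for constant mean curvature hypersurfaces, *Invent. Math.* **218** (2019), 441–490

[23] Zhou X., Zhu J. J., Existence of hypersurfaces with prescribed mean curvature I - generic min-max, *Camb. J. Math.* **8** (2020), 311–362
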